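# Ihara identities for all unramified L-functions on affine buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ihara's identity expresses an L-function of Hecke operators through closed geodesics. In arbitrary rank it was known for the standard L-function of PGL_n. We prove such an identity for every representation of the dual group and every regular, locally finite, irreducible affine building. For PGL_n we give a closed formula for every unramified L-function as a finite product of untwisted geodesic zeta functions and their inverses.

## 1. Introduction

Let $G$ be a split simple adjoint group over a non-archimedean local field $F$ with residue cardinality $q$. Let $\mathcal B$ be its building and $\Gamma\subset G(F)$ a torsion-free cocompact lattice. For a representation $r$ of the dual group put
$$L(r,u)=\prod_\pi\det(1-u\,r(s_\pi))^{-1}.$$
Here $\pi$ runs, with multiplicity, over the unramified constituents of $L^2(\Gamma\backslash G(F))$, and $s_\pi$ is the Satake parameter.

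**Known results.** In rank one, Ihara [Ih], Hashimoto [Ha] and Bass [Ba] related such determinants to the closed geodesics of $\Gamma\backslash\mathcal B$. For $\mathrm{PGL}_3$, Deitmar and Hoffman [DH] gave a weak analogue,
$$Z(u)=\det(1-u\pi_1+qu^2\pi_2-q^3u^3)^n/P(u),$$
with $n$ and the polynomial $P$ unspecified. Exact identities were then found for $\mathrm{PGL}_3$ by Kang and Li [KL] and for $\mathrm{PGSp}_4$ by Fang, Li and Wang [FLW]; see also [KLW1, KLW2]. Kang and Wang [KW] extended the $\mathrm{PGL}_3$ identity to abstract complexes of type $\tilde A_2$.

The best result in higher rank is due to Kang and Yu [KY]. For type-preserving $\Gamma$ in $\mathrm{PGL}_n$, also over a division algebra, they prove
$$(1-u^n)^{\chi}\,L(\mathrm{std},q^{(n-1)/2}u)=\prod_{j=1}^{n-1}Z_j^\epsilon(u)^{(-1)^{j+1}}.\tag{1}$$
Here $\chi$ is the Euler characteristic of $\Gamma\backslash\mathcal B$, and $Z_j^\epsilon$ is a signed Euler product over closed geodesics made of $j$-dimensional facets.

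**New results.** The precise statements are in §4.

* **Theorem A** covers every type $\tilde A_n,\dots,\tilde G_2$ and every $r$. It allows unequal parameters, so it includes non-split groups, and it includes exotic buildings. It writes $L(r,u)^{|W|}$, where $W$ is the Weyl group, as a finite product of integer powers of geodesic zeta functions. These are twisted by finite-dimensional coefficient modules, which have an explicit presentation independent of $\Gamma$.
* **Theorem B** covers $\mathrm{PGL}_n$ and every $r$, for instance all exterior powers, all symmetric powers and the adjoint representation. It needs neither a power of $L$ nor coefficients. The case $r=\mathrm{std}$ is (1).

To my knowledge, no Ihara identity for $L(r,u)$ was known in type $\tilde G_2$. In rank at least three, none was known beyond (1) and its dual.

**Sources of the ideas.** The shape of both formulas is suggested by Clozel's compact traces [Cl] and by the work of He and Nie on cocenters [HN]. The complex in §5 is modelled on the bounded-complex resolutions of [NPS]. Lattice paths occur in Kret's computation of compact traces [Kr], and Lemma 6 is a form of Spitzer's combinatorial lemma [Sp].

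## 2. Setting

Let $\Phi$ be an irreducible reduced root system in a Euclidean space $E$, with simple roots $\Delta$, Weyl group $W$ and coroot lattice $Q$. The *walls* are the hyperplanes $\langle\alpha,\cdot\rangle=k$ with $\alpha\in\Phi^+$, $k\in\mathbb Z$. The positive side of such a wall is $\langle\alpha,\cdot\rangle>k$. Let $\mathfrak c$ be the alcove on which $0<\langle\alpha,\cdot\rangle<1$ for all $\alpha\in\Phi^+$, and let $S$ be the set of reflections in its walls.

Let $\mathcal B$ be any building of type $(Q\rtimes W,S)$ in which each panel of type $s$ lies in exactly $q_s+1<\infty$ chambers. Let $X$ be the coweight lattice, with one exception: in type $\tilde C_n$ ($n\ge1$) with unequal end parameters, take $\Phi=C_n$ and $X=Q=\mathbb Z^n$. Write
$$\tilde W=X\rtimes W=(Q\rtimes W)\rtimes\Omega,$$
where $\Omega$ is the stabilizer of $\mathfrak c$. The $q_s$ are invariant under conjugation in $\tilde W$. Let $q_x$ be the product of the $q_s$ along a reduced word for $x$.

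Let $\Gamma$ be a group of automorphisms of $\mathcal B$ that acts freely on points, has compact quotient, and permutes types through $\Omega$. A *pointed chamber* is a pair $(C,o)$ with $C$ a chamber and $o\in\Omega$. Put
$$\delta((C,o),(C',o'))=o^{-1}\delta(C,C')\,o'\in\tilde W.$$
The group $\Gamma$ acts on pointed chambers and preserves $\delta$. Let $V$ be the finite-dimensional space of $\Gamma$-invariant complex functions on pointed chambers.

The Hecke algebra $H$ has a basis $T_x$ ($x\in\tilde W$). Its relations are $T_xT_y=T_{xy}$ when lengths add, and $(T_s-q_s^{1/2})(T_s+q_s^{-1/2})=0$. It acts on $V$ (see [Pa]) by
$$(T_xf)(c)=q_x^{-1/2}\sum_{\delta(c,c')=x}f(c').$$

For $I\subset\Delta$, let $\Phi_I$, $W_I$, $Q_I$ be the corresponding root subsystem, Weyl group and coroot lattice. Let $e_I$ be the idempotent of the finite Hecke algebra of $W_I$ belonging to the character $T_s\mapsto q_s^{1/2}$. Write $e=e_\Delta$ and $e_\alpha=e_{\{\alpha\}}$. Let $\Lambda\subset\mathbb C^\times$ be the countable group generated by the roots of unity and the rational powers of the $q_s$.

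We use three standard facts.

**(H1)** [Lu, §3]. The elements $\theta_\lambda=T_{t_\lambda}$, for dominant translations $t_\lambda$, extend multiplicatively to a basis $(\theta_\lambda)_{\lambda\in X}$ of a subalgebra $A\cong\mathbb C[X]$. The $T_w$ ($w\in W$) are a basis of $H$ as a left or right $A$-module. The subalgebra $H_I=\bigoplus_{w\in W_I}T_wA$ has centre $A_I:=A^{W_I}$.

**(H2)** [Lu, §§3, 5]. Let $\mathcal K$ be the fraction field of $A$. Then $H$ embeds in $\mathcal K\rtimes W$ with $e_\alpha=(1+s_\alpha)c_\alpha$. Here $c_\beta$ ($\beta\in\Phi$) is a nonzero rational function of $\theta_{\beta^\vee}$ whose zeros and poles in $\mathbb C^\times$ lie in $\Lambda$, and $w(c_\beta)=c_{w\beta}$.

**(H3)** [St]. The ring $A$ is free of rank $|W_I|$ over $A_I$. This uses our choice of $X$.

For $\lambda\in X$ define
$$L(W\lambda,u)=\det\Big(\prod_{\mu\in W\lambda}(1-u\theta_\mu)\ \Big|\ eV\Big)^{-1}.$$
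The space $eV$ consists of functions on special vertices, and $A^W$ acts on it by the spherical Hecke operators. In the situation of §1, the Satake isomorphism gives
$$L(r,u)=\prod_{\lambda\text{ dominant}}L(W\lambda,u)^{m_r(\lambda)},$$
where $m_r(\lambda)$ is the weight multiplicity. It therefore suffices to treat $L(W\lambda,u)$.

## 3. Geodesic zeta functions

Fix $I\subset\Delta$ and let $E_I$ be its span. Write $\eta=\eta_I+\eta^I$ according to $E=E_I\oplus I^\perp$. Call the walls belonging to $\Phi_I$ the *$I$-walls*. Let $\mathfrak c_I\supset\mathfrak c$ be the alcove that they cut out; it is the product of $I^\perp$ with a polysimplex in $E_I$.

Let $S_I$ be the set of reflections in the walls of $\mathfrak c_I$, and let $\Omega_I\cong X/Q_I$ be the stabilizer of $\mathfrak c_I$ in $\tilde W_I=X\rtimes W_I$. The faces of the polysimplex correspond to the *spherical* subsets $J\subset S_I$, meaning those that generate a finite group. The face $J$ has dimension $|I|-|J|$. An element $\omega\in\Omega_I$ acts on the factor $I^\perp$ as translation by a vector $\nu(\omega)$.

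For $y,y'\in\tilde W$, write $y\preceq y'$ if every non-$I$-wall separating $y\mathfrak c$ from $y'\mathfrak c$ has $y'\mathfrak c$ on its positive side. This relation is transitive and invariant under left multiplication by $\tilde W_I$. Let $t$ denote translation by some $\zeta\in X\cap I^\perp$ with $\langle\alpha,\zeta\rangle$ sufficiently large for all $\alpha\in\Delta\setminus I$. Part (a) of the next lemma is well known; compare [BK].

**Lemma 1.**

(a) The elements $T^I_x=T_{xt}T_t^{-1}$ ($x\in\tilde W_I$) do not depend on $t$. They identify $H_I$ with the Hecke algebra of $\tilde W_I$, with its standard basis.

(b) If $y\mathfrak c\subset\mathfrak c_I$, $x\in\tilde W_I$ and $y\preceq xy$, then $g=T_{y^{-1}t}$ satisfies $gT^I_xg^{-1}=T_{y^{-1}xy}$.

*Proof.* Suppose that $y\preceq y'\preceq y''$ and that no $I$-wall separates $y'\mathfrak c$ from both $y\mathfrak c$ and $y''\mathfrak c$. Then no wall is crossed twice, so
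$$T_{y^{-1}y'}T_{y'^{-1}y''}=T_{y^{-1}y''}.$$
The element $t$ is central in $\tilde W_I$ and preserves each $I$-wall. Hence $T_{xt}T_{t'}=T_{xtt'}=T_{t'}T_{xt}$ for a second such translation $t'$, which proves independence of $t$. The chain $1\preceq xt\preceq xx't^2$ gives $T^I_xT^I_{x'}=T^I_{xx'}$ whenever lengths add in $\tilde W_I$.

The chains $y\preceq t\preceq xt^2$ and $y\preceq xy\preceq xt\preceq xt^2$ give
$$gT_{xt}=T_{y^{-1}xt^2}=T_{y^{-1}xy}\,g\,T_t,$$
which is (b).

For $s\in S_I$, choose $y\mathfrak c\subset\mathfrak c_I$ with a panel in the wall of $s$. Then $y^{-1}sy\in S$, and (b) gives the quadratic relation for $T_s^I$. Finally, $T^I_w=T_w$ for $w\in W_I$, and $T^I_{t_\lambda}=\theta_\lambda$ for $I$-dominant $\lambda$. So the resulting homomorphism carries the Bernstein basis of the Hecke algebra of $\tilde W_I$ to that of $H_I$. ∎

A *datum* $(I,J,\omega,M,\phi)$ consists of:

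* a spherical subset $J\subset S_I$;
* an element $\omega\in\Omega_I$ that normalizes $J$ and has $\nu=\nu(\omega)$ dominant;
* a finite-dimensional module $M$ over the algebra $H[J]$ generated by the $T^I_s$, $s\in J$;
* a map $\phi\in\mathrm{GL}(M)$ with $\phi\, T^I_s=T^I_{\omega^{-1}s\omega}\,\phi$ for $s\in J$.

**Geodesics.** Choose $p\in E$, lying on no non-$I$-wall, such that $p_I$ is the barycentre of the face $J$. Then $\omega^kp=p+k\nu$. Choose $y\in\tilde W$ with $y\mathfrak c\subset\mathfrak c_I$ and $p\in y\bar{\mathfrak c}$. Put
$$J'=y^{-1}Jy\subset S,\qquad x=y^{-1}\omega y.$$
The walls separating $y\mathfrak c$ from $\omega^ky\mathfrak c$ are exactly the non-$I$-walls that meet the segment $[p,p+k\nu]$. Consequently $y\preceq\omega y$, $\ell(x^k)=k\ell(x)$ for $k\ge0$, and $x$ is the shortest element of $xW_{J'}=W_{J'}x$.

A *pointed facet* of type $J'$ is a class $R$ of pointed chambers under the relation $\delta(c,c')\in W_{J'}$. There is a *step* $R\to R'$ if $\delta(c,c')=x$ for some $c\in R$ and $c'\in R'$. Since $x$ normalizes $J'$ and is shortest in its coset, the condition $\delta(c,\pi c)=x$ then defines a bijection $\pi:R\to R'$. It is the projection between parallel residues.

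Along a sequence of steps, the chambers $c_{i+1}=\pi c_i$ satisfy $\delta(c_i,c_j)=x^{j-i}$. So they lie in one apartment, where they are placed like the alcoves $\omega^iy\mathfrak c$ along the straight line $p+\mathbb R\nu$. We therefore call the cycles in the finite directed graph of pointed facets and steps modulo $\Gamma$ *closed geodesics*.

**Zeta functions.** Let $T^I_s$ ($s\in J$) act on $\mathbb C^R$ by $T_{y^{-1}sy}$, and put $\mathcal M_R=\mathrm{Hom}_{H[J]}(M,\mathbb C^R)$. A step gives a map $\mathcal M_{R'}\to\mathcal M_R$, $f\mapsto\pi^*f\phi$. Since $\Gamma$ acts freely on pointed facets, a closed geodesic $\gamma$ has a holonomy $\mathrm{hol}_\gamma$, well defined up to conjugacy. Let $|\gamma|$ be its number of steps, and define
$$Z(I,J,\omega,M,\phi;u)=\prod_{\gamma\text{ primitive}}\det\big(1-(q_x^{-1/2}u)^{|\gamma|}\,\mathrm{hol}_\gamma\big)^{-1}.$$

If $M$ is the character $T^I_s\mapsto q_s^{1/2}$ and $\phi=1$, we get the *untwisted* zeta function
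$$Z(I,J,\omega;u)=\prod_{\gamma\text{ primitive}}\big(1-(q_x^{-1/2}u)^{|\gamma|}\big)^{-1}.$$
For split groups $q_x^{1/2}=q^{\langle\rho,\nu\rangle}$, where $\rho$ is half the sum of the positive roots. If $\nu=0$, the geodesics are stationary and the product is finite. Such factors generalize the power of $1-u^2$ in Ihara's formula.

**Lemma 2.** Let $\Theta f=T^I_\omega f\phi$. Then
$$Z(I,J,\omega,M,\phi;u)=\det\big(1-u\Theta\mid\mathrm{Hom}_{H[J]}(M,V)\big)^{-1}.$$
In particular, $Z$ is rational and does not depend on $p$ or $y$.

*Proof.* By Lemma 1(b), a single element $g$ conjugates $T^I_\omega$ to $T_x$ and each $T^I_s$ ($s\in J$) to $T_{y^{-1}sy}$. We have $V=\bigoplus_{R\bmod\Gamma}\mathbb C^R$. Thus $\Theta$ becomes $q_x^{-1/2}$ times the sum of the step maps, acting on $\bigoplus_R\mathcal M_R$. The trace of $\Theta^k$ is then $q_x^{-k/2}$ times the sum of the holonomy traces over based closed paths of length $k$. Substituting this in $\det(1-u\Theta)^{-1}=\exp\sum_k u^k\,\mathrm{tr}(\Theta^k)/k$ gives the Euler product. ∎

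## 4. The two theorems

### 4.1. All affine buildings

A *flat* is an intersection of root hyperplanes $\alpha^\perp$, including $E$ itself. Call a vector *generic* if its orthogonal projections to distinct flats are distinct. Generic vectors are dense.

For $I\subset\Delta$ and generic $\eta$, put
$$U=\Big\{v\in W_I:\ (v\eta)_I\in\sum_{\alpha\in I}\mathbb R_{>0}\,\alpha\Big\}.$$
Let $D(I,\eta)$ be the $(H_I,A)$-bimodule with generators $g_v$ ($v\in W_I$) and relations
$$g_v=0\quad(v\notin U),\qquad g_va=v(a)g_v\quad(a\in A),\qquad e_\alpha g_v=e_\alpha g_{s_\alpha v}\quad(\alpha\in I).\tag{2}$$
Grade $H_I$, $A$ and $D(I,\eta)$ by $X/Q_I$, giving $\theta_\mu$ degree $\mu$ and giving $T_v$ and $g_v$ ($v\in W_I$) degree $0$. A superscript $0$ denotes the part of degree zero.

Fix $\lambda\in X$. Choose a generic $\xi$ so close to $\lambda$ that, for all $I$ and $w$, the vector $(w\lambda)^I$ is dominant whenever $(w\xi)^I$ is. Let $\mathcal P$ be the set of pairs $(I,w)$ with $(w\xi)^I$ dominant, where $w$ runs over representatives of $W_I\backslash W$. To such a pair attach:

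* the bimodule $D=D(I,w\xi)$;
* the element $\omega\in\Omega_I$ corresponding to $w\lambda\in X/Q_I$, so that $\nu(\omega)=(w\lambda)^I$;
* the map $\phi:D^0\to D^0$ given by $\phi(d)=(T^I_\omega)^{-1}d\,\theta_{w\lambda}$.

For a spherical $J\subset S_I$, let $m$ be the size of its $\omega$-orbit. Let $\epsilon=\pm1$ be the effect of $\omega^m$ on the orientation of the face $J$.

**Theorem A.** *Each $D^0$ is finite-dimensional. For every $\mathcal B$ and $\Gamma$ as in §2,*
$$L(W\lambda,u)^{|W_\lambda|}=\prod_{(I,w)\in\mathcal P}\ \prod_{J}Z\big(I,J,\omega^m,D^0,\phi^m;\ \epsilon u^m\big)^{(-1)^{|J|}},$$
*where $W_\lambda$ is the stabilizer of $\lambda$, and $J$ runs over representatives of the $\omega$-orbits of spherical subsets of $S_I$.*

For regular $\lambda$ the exponent on the left is $1$. In every case the identity determines $L(W\lambda,u)$, which has constant term $1$.

### 4.2. A closed formula for PGL_n

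Let $G=\mathrm{PGL}_n$. We regard $V$ as a module over the Hecke algebra $H_n$ of $\mathbb Z^n\rtimes\mathfrak S_n$, and we regard coweights as words in the integers. Let $\tau$ denote the length-zero element of degree one in this group, and also its basis element in $H_n$. It permutes the simple reflections $s_i$ ($i\in\mathbb Z/n$) cyclically, and $\tau^n=\theta_{(1,\dots,1)}$.

**Necklaces.** A *primitive necklace* is an aperiodic cyclic word $b=(b_1,\dots,b_N)$ in the integers. If its letters have sum $d$, put
$$P_j=b_1+\dots+b_j-jd/N,\qquad \mathrm{ar}(b)=\sum_{j=1}^N\big(\max_iP_i-P_j\big).$$
The number $\mathrm{ar}(b)$ is invariant under rotation. For $\mu\in\mathbb Z^n$, let $\mathcal N(\mu)$ be the set of multisets of primitive necklaces whose letters together form a rearrangement of $\mu$.

**Juggling patterns** (see [BEGW]). Let $\mathrm{Jug}(N,k)$ be the set of maps $a:\mathbb Z/N\to\mathbb Z_{\ge0}$ with sum $Nk$ such that $i\mapsto i+a_i$ is a permutation of $\mathbb Z/N$. Let $\mathrm{sgn}_N(a)$ be the sign of this permutation. For $g\mid N$, the elements of $\mathrm{Jug}(N,k)$ with period $g$ are exactly the periodic extensions of the elements of $\mathrm{Jug}(g,k)$. They therefore also have a sign $\mathrm{sgn}_g(a)$.

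Given $\mathfrak m\in\mathcal N(\mu)$, list its distinct necklaces in an order of weakly decreasing mean. Let the $i$-th have length $N_i$, sum $d_i$ and multiplicity $k_i$. Let $\mathrm{ar}(\mathfrak m)$ be the sum of the numbers $\mathrm{ar}(b)$ over $\mathfrak m$, with multiplicity.

Let $I$ correspond to consecutive blocks of sizes $N_ik_i$, and put $\omega=(\tau^{k_id_i})_i\in\Omega_I$. The vector $\nu_{\mathfrak m}=\nu(\omega)$ equals $d_i/N_i$ on the $i$-th block, so it is dominant.

Let $\mathbb Z$ act on $\prod_i\mathrm{Jug}(N_i,k_i)$, with the generator shifting the $i$-th pattern by $d_i$. For $a=(a^{(i)})$ in this set, let $m$ be the size of its orbit. Let $J_a$ be the set of simple reflections of the Young subgroup whose block sizes are the successive nonzero entries of $a^{(1)},a^{(2)},\dots$. Put
$$\mathrm{sgn}(a)=\prod_i\mathrm{sgn}_{N_i}(a^{(i)}),\qquad \epsilon_a=\mathrm{sgn}(a)\prod_i\mathrm{sgn}_{\gcd(N_i,md_i)}(a^{(i)}).$$
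If a pattern in $\mathrm{Jug}(N,k)$ has period $g$, its Young subgroup is normalized by $\tau^{gk}$. Hence $\omega^m$ normalizes $J_a$.

**Theorem B.** *For every torsion-free cocompact lattice $\Gamma\subset\mathrm{PGL}_n(F)$ and every $\mu\in\mathbb Z^n$,*
$$L(W\mu,u)=\prod_{\mathfrak m\in\mathcal N(\mu)}\ \prod_{a}Z\Big(I,J_a,\omega^m;\ \epsilon_a\big(q^{-\mathrm{ar}(\mathfrak m)}u\big)^m\Big)^{\mathrm{sgn}(a)},$$
*where $a$ runs over representatives of the $\mathbb Z$-orbits in $\prod_i\mathrm{Jug}(N_i,k_i)$.*

## 5. Proof of Theorem A

We construct two projective resolutions of $D(I,\eta)$. The first leads to the L-function and the second to geodesics.

### 5.1. A resolution indexed by a hemisphere

Fix $I$ and a generic $\eta$. Let $\varpi^I_\alpha$ ($\alpha\in I$) be the basis of $E_I$ dual to $I$. The cones of the Coxeter fan of $W_I$ in $E_I$ correspond to the cosets $\sigma=W_Kv$, where $K\subset I$ and $v\in W_I$. The cone $\sigma$ is spanned by the vectors $v^{-1}\varpi^I_\alpha$ with $\alpha\in I\setminus K$. Define the $(H_I,A)$-bimodule
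$$B^I_\sigma=H_Ie_K\otimes_{A_K}A,\qquad\text{where }z\in A_K\text{ acts on }A\text{ as multiplication by }v^{-1}(z).$$
It depends only on the coset. By (H1) and (H3), it is projective over $H_I$ and free of rank $|W_I|$ over $A$.

If $\sigma=W_Kv$ is a face of $\sigma'=W_{K'}v$, then $K'\subset K$ and $e_K=e_Ke_{K'}$. So $he_K\otimes a\mapsto he_K\otimes a$ defines a bimodule map $B^I_\sigma\to B^I_{\sigma'}$. These maps are compatible with composition.

Let $\Sigma(I,\eta)$ be the set of cones on all of whose rays $\langle\eta,\cdot\rangle$ is positive. It includes the zero cone. View it as a simplicial complex and form its augmented cochain complex with these coefficients:
$$C^j=\bigoplus_{\sigma\in\Sigma(I,\eta),\ \dim\sigma=j}B^I_\sigma\qquad(0\le j\le|I|).$$
The top-dimensional cones are those with $K=\emptyset$ and $v\in U$. Orient them all by one orientation of $E_I$. Then the cokernel of the last differential has the presentation (2), so it is $D(I,\eta)$.

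**Proposition 3.** The complex $C^\bullet$ is exact in degrees less than $|I|$, and $D(I,\eta)^0$ is finite-dimensional.

*Proof.* Write $B_\sigma=B^I_\sigma$ and $\Sigma=\Sigma(I,\eta)$. The symbol $\doteq$ means equality up to a nonzero constant.

*Step 1: Macdonald's formula.* Put $c_K=\prod_{\beta\in\Phi_K^+}c_\beta$. Then
$$e_K\doteq\sum_{w\in W_K}w\,c_K.\tag{3}$$
Indeed, $s_\alpha e_\alpha=e_\alpha$ and $e_\alpha e_K=e_K$ for $\alpha\in K$. So $e_K=\sum_w w\,c$ for some $c\in\mathcal K$. If $w_0$ is the longest element of $W_K$, only the term $T_{w_0}$ of $e_K$ contributes to the coefficient of $w_0$. Expanding a reduced word by (H2) gives $c\doteq c_K$.

*Step 2: local isomorphisms.* Let $\kappa:X\to\mathbb C^\times$ be a character with $\kappa(Q_I)\not\subset\Lambda$. We view it as a maximal ideal of $A$.

The group $\mathbb C^\times/\Lambda$ is a $\mathbb Q$-vector space. Composing $\kappa|_{Q_I}$ with a suitable homomorphism $\mathbb C^\times/\Lambda\to\mathbb R$ therefore gives a linear form $\langle b,\cdot\rangle$ with $0\ne b\in E_I$. Put $\Psi=\Phi_I\cap b^\perp$. For $\beta\in\Phi_I\setminus\Psi$ we have $\kappa(\beta^\vee)\notin\Lambda$, so $c_\beta$ is a unit at $\kappa$. Also, the stabilizer of $\kappa$ in $W_I$ fixes $b$.

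*Claim.* Suppose that $\sigma$ is a face of $\sigma'$ and that their relative interiors lie in the same cell of the arrangement of hyperplanes $\beta^\perp$, $\beta\in\Psi$. Then $B_\sigma\to B_{\sigma'}$ becomes an isomorphism after localizing at $\kappa$.

After twisting by an element of $W_I$, we may assume $\sigma=W_K$ and $\sigma'=W_{K'}$. The hypothesis gives $\Psi\cap\Phi_K\subset\Phi_{K'}$. The stabilizer of $b$ in $W_K$ is generated by reflections, so it lies in $W_{K'}$. Hence so does the stabilizer of $\kappa$ in $W_K$.

Invariant functions separate orbits. So there is $f\in A_{K'}$ with $(wf)(\kappa)\ne f(\kappa)$ for all $w\in W_K\setminus W_{K'}$. Put
$$h(Y)=\prod_{1\ne w\in W_K/W_{K'}}(Y-wf)=\sum_jh_jY^j\ \in A_{K'}[Y].$$
We have $h(w^{-1}f)=0$ for $w\in W_K\setminus W_{K'}$. So (3) gives
$$\sum_jf^je_Kh_j\ \doteq\sum_{w\in W_K}w\,h(w^{-1}f)\,c_K\ \doteq\ e_{K'}z,\qquad z=h(f)\,c_K/c_{K'}.$$
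The rational function $z$ is $W_{K'}$-invariant and is a unit at $\kappa$. Write $z=z_1/z_2$ with $z_1,z_2\in A_{K'}$ both nonzero at $\kappa$. In $B_{\sigma'}$ we obtain
$$e_{K'}\otimes z_1\doteq\sum_jf^je_K\otimes h_jz_2.$$
The right side lies in the image of $B_\sigma$, and $e_{K'}\otimes1$ generates the bimodule $B_{\sigma'}$. So the localized map is surjective. Both modules are free of the same rank, and the claim follows.

The same computation applies to any $K'\subset K$, with any $f$ whose stabilizer in $W_K$ is $W_{K'}$. It shows that every map $B_\sigma\to B_{\sigma'}$ is an isomorphism over $\mathcal K$. We may thus regard all the $B_\sigma$ as submodules of one $\mathcal K$-vector space, and the maps as inclusions.

*Step 3: the complex is acyclic at $\kappa$.* Let $O$ be a relatively open cell of the $\Psi$-arrangement in $E_I$. Its closure $\bar O$ contains the subspace $\Psi^\perp\cap E_I$, which is nonzero because it contains $b$. By genericity, $\eta$ is not orthogonal to this subspace. So $\bar O\cap\{\langle\eta,\cdot\rangle>0\}$ is a nonempty convex cone that does not contain $0$.

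The intersection of this cone with the unit sphere is contractible. It deformation retracts onto the simplicial complex $\Sigma\cap\bar O$: in each Coxeter cone, shrink to zero the coordinates along the rays on which $\eta$ is not positive. So the augmented cochain complex of $\Sigma\cap\bar O$ with constant coefficients is acyclic. By induction on $\dim O$, so is its subquotient spanned by the cones whose relative interiors lie in $O$.

Now filter the localization $C^\bullet_\kappa$ by $\dim O$. Since $O$ is connected, the claim shows that the localized modules $B_\sigma$ coincide for all cones in $O$. Each graded piece is therefore a sum of the acyclic complexes just considered, tensored with fixed modules. Hence $C^\bullet_\kappa$ is acyclic.

*Step 4: conclusion.* The support of $H^*(C^\bullet)$ is a closed set of characters, all satisfying $\kappa(Q_I)\subset\Lambda$. Its image in $\mathrm{Hom}(Q_I,\mathbb C^\times)$ is constructible and countable, hence finite. Thus $D^0$ is a finitely generated $\mathbb C[Q_I]$-module with finite support, and so it is finite-dimensional.

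The support also has codimension at least $|I|$. We apply the acyclicity lemma [PS]: over a noetherian local ring of depth at least $k$, a complex $0\to C^0\to\dots\to C^k$ of finite free modules is exact in degrees less than $k$ if its cohomology in those degrees has finite length. If $\bigoplus_{j<|I|}H^j(C^\bullet)$ were nonzero, localizing at a minimal prime of its support would contradict this lemma, because $A$ is regular. ∎

### 5.2. The L-function in terms of Ext groups

For a coset $\sigma=W_Kw'$ in $W$, put
$$P_\sigma(u)=\det\big(1-u\theta_\lambda\mid\mathrm{Hom}_H(B^\Delta_\sigma,V)\big),$$
where $\theta_\lambda$ acts through the right $A$-module structure.

For $\sigma=W$ the space is $\mathrm{Hom}_{A^W}(A,eV)$. The determinant of $1-u\theta_\lambda$ on the free $A^W$-module $A$ is its norm $\prod_{w\in W}(1-u\theta_{w\lambda})$. Therefore
$$P_W(u)=L(W\lambda,u)^{-|W_\lambda|}.\tag{4}$$

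Let $(I,w)\in\mathcal P$. The map $h\otimes a\mapsto h\otimes w^{-1}(a)$ identifies $H\otimes_{H_I}B^I_{W_Kv}$ with $B^\Delta_{W_Kvw}$. It carries the right action of $\theta_{w\lambda}$ to that of $\theta_\lambda$. By Proposition 3, $C^\bullet$ is a projective resolution of $D=D(I,w\xi)$ over $H_I$, with $B^I_{W_Kv}$ in homological degree $|K|$. Hence
$$\mathcal E_{I,w}(u):=\prod_i\det\big(1-u\theta_{w\lambda}\mid\mathrm{Ext}^i_{H_I}(D,V)\big)^{(-1)^i}=\prod_{W_Kv\in\Sigma(I,w\xi)}P_{W_Kvw}(u)^{(-1)^{|K|}}.$$

Consider the product $\prod_{\mathcal P}\mathcal E_{I,w}^{(-1)^{|I|}}$. With $\eta=w'\xi$, the exponent of $P_{W_Kw'}$ in it is
$$\sum_{K\subset I\subset\Delta}(-1)^{|I|-|K|}\ \mathbf 1\big[\langle\varpi^I_\alpha,\eta\rangle>0\ \ \forall\alpha\in I\setminus K\big]\ \mathbf 1\big[\langle\alpha,\eta^I\rangle>0\ \ \forall\alpha\in\Delta\setminus I\big].$$
Langlands' combinatorial lemma [Ar, §8] says that this sum is $1$ if $K=\Delta$ and $0$ otherwise. Together with (4), this gives
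$$L(W\lambda,u)^{-|W_\lambda|}=\prod_{(I,w)\in\mathcal P}\mathcal E_{I,w}(u)^{(-1)^{|I|}}.\tag{5}$$

### 5.3. The Ext groups in terms of geodesics

Let $\mathrm{or}_J$ be the orientation line of the face $J$. Consider the complex
$$\bigoplus_{J\text{ spherical}}H^0_I\otimes_{H[J]}D^0\otimes\mathrm{or}_J,$$
with the cellular boundary of the polysimplex and with $J$ in degree $|I|-|J|$. It is the Opdam–Solleveld resolution of $D^0$ [OS].

We recall why it is a resolution. Its $J$-term is the sum of the spaces $T^I_x\otimes D^0$, where $x\in Q_I\rtimes W_I$ has no right descent in $J$. Filter by the length of $x$ with respect to $S_I$. The graded piece belonging to $x$ is $D^0$ tensored with the chains of the polysimplex relative to the union of the panels indexed by the descents of $x$. These panels have a common point, so the piece is acyclic for $x\ne1$. For $x=1$ it resolves $D^0$. The terms are projective because each $H[J]$ is semisimple.

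Inducing to $H_I$ gives a projective resolution of $H_I\otimes_{H^0_I}D^0=D$. Right multiplication by $\theta_{w\lambda}$ on $D$ lifts to the chain map
$$h\otimes d\otimes o\ \longmapsto\ hT^I_\omega\otimes\phi(d)\otimes\omega^{-1}o,$$
which sends the $J$-term to the $\omega^{-1}J\omega$-term.

Apply $\mathrm{Hom}_{H_I}(-,V)$. The resulting operator cyclically permutes the spaces $\mathrm{Hom}_{H[J]}(D^0,V)$ within each $\omega$-orbit. On the $J$-term, its $m$-th power is $f\mapsto\epsilon\,T^I_{\omega^m}f\phi^m$. By Lemma 2,
$$\mathcal E_{I,w}(u)=\prod_JZ\big(I,J,\omega^m,D^0,\phi^m;\epsilon u^m\big)^{-(-1)^{|I|-|J|}}.$$
Substituting this in (5) proves Theorem A. ∎

## 6. Proof of Theorem B

Write $|\lambda|$ for the sum of the letters of a word $\lambda$, and use the same notation for multisets of necklaces. For $z\in\mathbb C^\times$, let $[n,z]$ be the character of $H_n$ with $T_s\mapsto q^{1/2}$ and $\tau\mapsto z$. It sends $\theta_\lambda$ to $z^{|\lambda|}q^{\langle\rho,\lambda\rangle}$. Let $\times$ denote induction from a subalgebra $H_I$. We use two standard facts.

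**(Z1)** [Ze, Ro]. The modules $[n_1,z_1]\times\dots\times[n_r,z_r]$ span the Grothendieck group of finite-dimensional $H_n$-modules.

**(Z2)** The geometric lemma [BZ]. The restriction of such a module to $\bigotimes_iH_{m_i}$ has the same composition factors as
$$\bigoplus_{(n_{ij})}\ \bigotimes_i\big([n_{i1},z_{i1}]\times\dots\times[n_{ir},z_{ir}]\big).$$
The sum is over matrices of non-negative integers with row sums $m_i$ and column sums $n_j$. The $z_{ij}$ are defined by requiring that $[n_j,z_j]$ restrict to $\bigotimes_i[n_{ij},z_{ij}]$.

**Lemma 4.** Let $a\in\mathrm{Jug}(N,k)$ have minimal period $g_0$. Then
$$d\longmapsto\mathrm{sgn}_N(a)\,\mathrm{sgn}_{\gcd(N,d)}(a)$$
is a character of $g_0\mathbb Z$.

*Proof.* The bijection $i\mapsto i+a_i-k$ of $\mathbb Z$ belongs to the affine symmetric group of each period $jg_0$. Its length there is its number of inversions per period, which equals $jl$ for some $l$ independent of $j$. The shift by $k$ has sign $(-1)^{k(jg_0-1)}$ on $\mathbb Z/jg_0$. Hence $\mathrm{sgn}_{jg_0}(a)=(-1)^k\varepsilon^j$, where $\varepsilon=(-1)^{l+kg_0}$.

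Put $N'=N/g_0$. At $d=ig_0$, the function in the lemma equals $\varepsilon^{N'+\gcd(N',i)}=\varepsilon^{(N'-1)i}$. ∎

Let $e_a$ be the idempotent belonging to $J_a$. For $d\in\mathbb Z$, $g=\gcd(N,d)$ and a finite-dimensional $H_{Nk}$-module $Y$, define
$$\Xi_{N,k,d}(Y)=\sum_{a\in\mathrm{Jug}(N,k)\text{ with period }g}\mathrm{sgn}_g(a)\ \mathrm{tr}\big(\tau^{kd}\mid e_aY\big).$$

**Lemma 5.** Let $Y=[n_1,z_1]\times\dots\times[n_r,z_r]$. If $N$ divides every $n_j$, then $\Xi_{N,k,d}(Y)=\prod_jz_j^{n_jd/N}$. Otherwise $\Xi_{N,k,d}(Y)=0$.

*Proof.* The module $Y$ is defined for all real $q\ge1$ and varies continuously with $q$. The element $\tau^{Nk}$ acts by the constant $\prod_jz_j^{n_j}$. So each trace in the definition of $\Xi$ is continuous in $q$ and takes values in a finite set. We may therefore take $q=1$.

Then $Y$ has as a basis the colourings of $\{1,\dots,Nk\}$ with $n_j$ points of colour $j$. The element $\tau$ rotates a colouring and multiplies it by $z_j$, where $j$ is the colour that wraps around. The space $e_aY$ has a basis of orbit sums. They are indexed by the $N\times r$ matrices of non-negative integers with row sums $a_i$ and column sums $n_j$.

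The operator $\tau^{kd}=(\tau^{gk})^{d/g}$ is monomial in this basis and shifts the rows by $d$. The fixed matrices are those whose rows have period $g$, and each contributes $\prod_jz_j^{n_jd/N}$ to the trace. Their number is the coefficient of $\prod_jy_j^{n_jg/N}$ in $h_{a_1}\cdots h_{a_g}$. Here $h_b$ is the complete symmetric polynomial of degree $b$ in $y_1,\dots,y_r$.

The Leibniz formula and the formula for a circulant determinant give
$$\sum_{k\ge0}\ \sum_{a\in\mathrm{Jug}(g,k)}\mathrm{sgn}_g(a)\,h_{a_1}\cdots h_{a_g}=\det\Big(\sum_{b\equiv i'-i\ (\mathrm{mod}\ g)}h_b\Big)_{i,i'\in\mathbb Z/g}=\prod_{\zeta^g=1}\prod_j\frac1{1-\zeta y_j}=\prod_j\frac1{1-y_j^g}.$$
The required coefficient is $1$ if $N$ divides every $n_j$, and $0$ otherwise. ∎

**Lemma 6.** There is a bijection $\lambda\mapsto\mathfrak m$ from words in the integers to multisets of primitive necklaces that preserves the multiset of letters and satisfies
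$$\langle\rho,\lambda\rangle=\langle\rho,\nu_{\mathfrak m}\rangle-\mathrm{ar}(\mathfrak m).$$

*Proof.* Draw $\lambda$ as the path through the points $(j,\lambda_1+\dots+\lambda_j)$. For $s\in\mathbb Q$, let $\mathcal A_s$ be the set of words of mean $s$ whose path lies strictly below its chord, except at the endpoints.

Cut $\lambda$ at the vertices where its path touches its least concave majorant. This writes $\lambda$ uniquely as a concatenation, in order of decreasing $s$, of words in the alphabets $\mathcal A_s$. Every such concatenation arises in this way.

Lyndon factorization [Lo, Ch. 5] is a letter-preserving bijection between words in $\mathcal A_s$ and multisets of primitive necklaces in $\mathcal A_s$. Primitive necklaces in $\mathcal A_s$ correspond bijectively to primitive integer necklaces of mean $s$: cut the latter at the places where $P_j$ is maximal. This defines the bijection.

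The increments of the majorant form the vector $\nu_{\mathfrak m}$. The sum of the vertical gaps between the majorant and the path is $\mathrm{ar}(\mathfrak m)$. By partial summation, this sum is also $\langle\rho,\nu_{\mathfrak m}-\lambda\rangle$. ∎

*Proof of Theorem B.* Take logarithms and compare the coefficients of $u^p/p$. By Lemma 2, the orbit of $a$ contributes only when $m\mid p$, and then it contributes
$$q^{-p\,\mathrm{ar}(\mathfrak m)}\ m\ \mathrm{sgn}(a)\,\epsilon_a^{p/m}\ \mathrm{tr}\big((T^I_\omega)^p\mid e_aV\big).$$
By Lemma 4,
$$\mathrm{sgn}(a)\,\epsilon_a^{p/m}=\prod_i\mathrm{sgn}_{\gcd(N_i,pd_i)}(a^{(i)}).$$
Shifting $a$ leaves the signs unchanged and conjugates $e_a$ by an element of the abelian group $\Omega_I$. So the factor $m$ can be replaced by a sum over the orbit. The theorem therefore amounts to the identities
$$\mathrm{tr}\Big(\sum_{\lambda\in W\mu}\theta_{p\lambda}\ \Big|\ eV\Big)=\sum_{\mathfrak m\in\mathcal N(\mu)}q^{-p\,\mathrm{ar}(\mathfrak m)}\Big(\bigotimes_i\Xi_{N_i,k_i,pd_i}\Big)\big(V|_{H_I}\big)\qquad(p\ge1).\tag{6}$$

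We prove (6) for every finite-dimensional $H_n$-module $V$. Both sides are additive in exact sequences, so by (Z1) we may take $V=[n_1,z_1]\times\dots\times[n_r,z_r]$.

Apply (Z2) and Lemma 5 to the right side. Only the matrices with $N_i\mid n_{ij}$ for all $i,j$ contribute. They correspond to the ordered decompositions $\mathfrak m=\mathfrak m_1+\dots+\mathfrak m_r$ in which $\mathfrak m_j$ has $n_j$ letters. Such a matrix contributes $\prod_{i,j}z_{ij}^{\,p\,n_{ij}d_i/N_i}$.

Now $z_{ij}=z_jq^{\rho_{ij}}$, where $\rho_{ij}$ is the mean of the vector $\rho$ of $\mathrm{GL}_{n_j}$ on its $i$-th block. Hence
$$\prod_iz_{ij}^{\,n_{ij}d_i/N_i}=z_j^{|\mathfrak m_j|}\,q^{\langle\rho,\nu_{\mathfrak m_j}\rangle}.$$
By Lemma 6, applied to each $\mathfrak m_j$, the right side of (6) equals
$$\sum_{(\mathfrak m_1,\dots,\mathfrak m_r)}\ \prod_j\Big(z_j^{|\mathfrak m_j|}\,q^{\langle\rho,\nu_{\mathfrak m_j}\rangle-\mathrm{ar}(\mathfrak m_j)}\Big)^p=\sum_{(\lambda^1,\dots,\lambda^r)}\ \prod_j\Big(z_j^{|\lambda^j|}\,q^{\langle\rho,\lambda^j\rangle}\Big)^p.$$
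In the last sum, $\lambda^j$ has length $n_j$ and the concatenation $\lambda^1\cdots\lambda^r$ runs over $W\mu$. This sum is the scalar by which the central element $\sum_{\lambda\in W\mu}\theta_{p\lambda}$ acts on $V$. Since $\dim eV=1$, it equals the left side of (6). ∎

## 7. Examples

**Biregular trees.** Take $X=Q$ and $\lambda=\alpha^\vee$, so that $\theta_\lambda=T_{s_0}T_{s_1}$. For $I=\Delta$, the module $D=H/HeH$ is the sum of the two characters with $T_{s_1}=-q_1^{-1/2}$. Theorem A becomes Hashimoto's formula
$$L(W\alpha^\vee,\sqrt{q_0q_1}\,u)=Z(u)\,(1-u)^{-\chi}\,(1+q_0u)^{n_0-n_1}.$$
Here $n_i$ is the number of vertices of valency $q_i+1$ in the quotient, and $Z(u)=\prod_\gamma(1-u^{\mathrm{length}(\gamma)/2})^{-1}$.

**The standard L-function of PGL_n.** Let $\mu=(1,0,\dots,0)$. Each $\mathfrak m$ consists of one necklace $0^{N-1}1$ and $n-N$ copies of $0$, where $1\le N\le n$. We have $\mathrm{ar}(\mathfrak m)+\langle\rho,\nu_{\mathfrak m}\rangle=(n-1)/2$, so the substitution $u\mapsto q^{(n-1)/2}u$ removes all powers of $q$.

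The patterns in $\mathrm{Jug}(N,1)$ correspond to the nonempty subsets of $\mathbb Z/N$, and a subset with $j$ elements has sign $(-1)^{j+1}$. For $N<n$, these subsets give the geodesics of $j$-dimensional facets. The case $N=n$ gives $(1-u^n)^{-\chi}$. This is the identity (1).

**The adjoint L-function of PGL_3.** This identity concerns the complexes studied in [DH]. Let $N_0,N_1,N_2$ be the numbers of vertices, edges and chambers of $\Gamma\backslash\mathcal B$. We use three adjacency operators:

* $L_E$, the geodesic edge operator, called $T$ in [DH];
* $L_B$, the pointed chamber operator of [KL];
* $L_\rho$, the operator on pointed chambers for the relation $\delta(c,c')=t_{(1,0,-1)}$.

The six elements of $\mathcal N(1,0,-1)$, together with the zero weight of multiplicity two, give
$$L(\mathrm{Ad},q^2u)=\frac{\det(1+uL_B^3)^2}{\det(1-u^2L_E^3)^2\,\det(1-uL_\rho)}\cdot\frac{(1-qu)^{N_1-3N_0}}{(1-q^2u)^{2N_0}\,(1-u)^{3(N_0-N_1+N_2)}}.$$
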